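\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\y}{\langle y\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal rate for the principal eigenpair]{The optimal rate in periodic homogenization of the principal eigenpair of Bellman operators, and its failure for Isaacs operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the principal eigenvalue and eigenfunction of a uniformly elliptic Bellman operator with $\eps$-periodic coefficients converge at the optimal rate $O(\eps)$. The nonlinearity need not be differentiable, and lower order terms and a slow variable are allowed. The same rate holds for the Dirichlet problem. Convexity cannot be dropped: in high dimension we construct an Isaacs operator whose principal eigenvalue does not converge at the rate $O(\eps)$.
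\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^N$ be a bounded smooth domain, $\T^N=\R^N/\Z^N$, and $S^N$ the space of symmetric matrices. We consider Bellman operators
\begin{equation}\label{F}
F(x,y,r,p,X)=\sup_\beta\big\{\Tr(a_\beta(x,y)X)+b_\beta(x,y)\cdot p+c_\beta(x,y)r\big\},\qquad \Lambda^{-1}I\le a_\beta\le\Lambda I,
\end{equation}
with $x\in\bar\Omega$, $y\in\T^N$. The effective Hamiltonian $\bar F(x,r,p,X)$ is the only constant for which the cell problem $F(x,y,r,p,X+D^2w(y))=\bar F$ is solvable in $\T^N$, see Evans~\cite{E}. We write $F^\eps[u]=F(x,x/\eps,u,Du,D^2u)$ and $\bar F[u]=\bar F(x,u,Du,D^2u)$.

The principal eigenvalue theory of Berestycki, Nirenberg and Varadhan~\cite{BNV}, extended to nonlinear operators in~\cite{QS,A}, gives unique pairs $(u^\eps,\lambda^\eps)$ and $(u,\bar\lambda)$ solving
\begin{equation}\label{eig}
\left\{\begin{array}{ll}F^\eps[u^\eps]=-\lambda^\eps u^\eps&\mbox{in }\Omega,\\ u^\eps=0&\mbox{on }\partial\Omega,\end{array}\right.
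\qquad
\left\{\begin{array}{ll}\bar F[u]=-\bar\lambda u&\mbox{in }\Omega,\\ u=0&\mbox{on }\partial\Omega,\end{array}\right.
\end{equation}
with $u^\eps,u>0$ in $\Omega$ and $\|u^\eps\|_\infty=\|u\|_\infty=1$. Moreover,
\begin{equation}\label{char}
\lambda^\eps=\sup\{\lambda:\ F^\eps[\phi]+\lambda\phi\le0\mbox{ in }\Omega\mbox{ for some }\phi>0\},
\end{equation}
and $F^\eps+\lambda$ satisfies the maximum principle when $\lambda<\lambda^\eps$.

D\'avila, Rodr\'iguez-Paredes and Topp~\cite{DRT} proved that $(u^\eps,\lambda^\eps)\to(u,\bar\lambda)$, also for nonconvex operators. They obtained $|\lambda^\eps-\bar\lambda|\le C\eps$ for convex $F=F(y,X)$ of class $C^{4,1}$, and the same rate for the whole eigenpair for linear operators with $C^6$ coefficients depending only on $y$. They expected the eigenvalue estimate to extend to smooth convex operators $F(x,y,r,p,X)$. Smoothness in $X$ is a severe restriction here, because a positively $1$-homogeneous function which is differentiable at the origin is linear.

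We ask for regularity of the coefficients only. All bounds below are uniform in $\beta$.
\begin{itemize}
\item[(H1)] The coefficients are bounded in $C^{0,\alpha_0}$ as functions of $y$, for some $\alpha_0>0$, and in $C^{1,1}$ as functions of $x$, in each case uniformly in the other variable.
\item[(H2)] Either the matrices $a_\beta$ do not depend on $x$, or all the coefficients are bounded in $C^{1,1}$ jointly in $(x,y)$.
\end{itemize}
Our first main result is the following.

\begin{teo}\label{teo1}
Let $F$ be as in~\eqref{F} and assume {\rm(H1), (H2)}. There is $C$, depending only on $\Omega$, $\Lambda$ and the constants in {\rm(H1), (H2)}, such that
\[
|\lambda^\eps-\bar\lambda|+\|u^\eps-u\|_{L^\infty(\Omega)}\le C\eps\qquad\mbox{for all }\eps\in(0,1).
\]
\end{teo}

The rate is optimal, see Remark~\ref{sharp}. The theorem contains both quantitative results of~\cite{DRT}, and gives the extension proposed there for Bellman operators with $C^{1,1}$ coefficients. It covers every convex, positively $1$-homogeneous, uniformly elliptic $F(y,r,p,X)$ which is H\"older continuous in $y$, uniformly for $|(r,p,X)|\le1$. Indeed, $F(y,\cdot)$ is then the support function of a compact convex set, and the nearest point projections onto this set of the points of a large ball are admissible coefficients.

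\medskip

Theorem~\ref{teo1} rests on an estimate for proper problems. For these, algebraic rates with non-explicit exponents are due to Camilli and Marchi~\cite{CM} (see also~\cite{M}) in the convex case, and to Caffarelli and Souganidis~\cite{CS} without convexity. Sprekeler and Tran~\cite{ST} recently proved a quantitative result under a Cordes condition. The rate $O(\eps)$ follows from the expansions of Kim and Lee~\cite{KL} when $F$ is smooth, and it is optimal for linear equations by Guo, Tran and Yu~\cite{GTY}. For $k$-Hessian equations it was obtained in~\cite{JLTT}, assuming that the effective solution is $C^{2,1}$. Such expansions use three derivatives of the effective solution, whereas Fern\'andez-Real~\cite{FR} has shown that solutions of Bellman equations need not be $C^{2,1}$, or even $C^{2,\alpha}$ for $\alpha$ close to $1$. The linear rate holds nevertheless. Let $d$ denote the distance to $\partial\Omega$.

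\begin{teo}\label{teo2}
In the setting of Theorem~\ref{teo1}, assume $c_\beta\le0$, and let $f\in C^{1,1}_{loc}(\Omega)$ satisfy $|f|+d|Df|+d^2|D^2f|\le1$. If $F^\eps[v^\eps]=f=\bar F[v]$ in $\Omega$ and $v^\eps=v=0$ on $\partial\Omega$, then $\|v^\eps-v\|_{L^\infty(\Omega)}\le C\eps$.
\end{teo}

The proof starts from an idea of Krylov for finite difference schemes: by convexity, a mollified solution of either problem is almost a supersolution of the other. Mollifying at scale $\delta$ costs $\delta^2$ and leaves an error $\eps|D^3v|\sim\eps/\delta$, which leads to the exponent $2/3$ of~\cite{K2}. We take $\delta=\sqrt\eps$ and subtract a Bernstein-type term of the form $\eps|D^2v|^2$. Part of its Hessian only changes the mollifying kernel. The rest gains $\eps|D^3v|^2$ in the equation, and this absorbs the error.

\medskip

Since convergence holds in~\cite{DRT} for Isaacs operators, it is natural to ask whether Theorem~\ref{teo1} needs convexity. It does.

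\begin{teo}\label{teo3}
There exist a dimension $N$, a ball $\Omega\subset\R^N$ and an Isaacs operator $F=\inf_\alpha\sup_\beta L_{\alpha,\beta}$, where the $L_{\alpha,\beta}$ are linear, uniformly elliptic, and have coefficients bounded in $C^{1,1}(\bar\Omega\times\T^N)$, such that
\[
\limsup_{\eps\to0}\frac{|\lambda^\eps-\bar\lambda|}{\eps}=+\infty.
\]
\end{teo}

The construction iterates laminates, in the spirit of Conti, Faraco and Maggi~\cite{CFM}. Le, Sun and Tran~\cite{LST} recently used laminates of Hessians to disprove $W^{1,1}$ estimates for linear equations. Here we laminate third derivatives, and we must also keep track of the adjoint of the linearized equation. As in Nadirashvili and Vl\u adu\c t~\cite{NV}, the operator is then read off from the Hessians of the function constructed. Our dimension is large. We do not determine the least possible one, nor whether Lipschitz dependence on $x$ suffices in Theorem~\ref{teo1}.

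Section~\ref{sec2} contains two lemmas on correctors. In Section~\ref{sec3} we prove Theorem~\ref{teo2}, and in Section~\ref{sec4} we deduce Theorem~\ref{teo1}. Section~\ref{sec5}, which is independent of the others, proves Theorem~\ref{teo3}.

\section{Correctors and uniform estimates.}\label{sec2}

In order to localize, we add a free term $f_\beta(x,y)$ inside the supremum in~\eqref{F} and call the resulting operator $G$. Its coefficients, including $f_\beta$, are defined on $\R^N\times\T^N$ and satisfy (H1), (H2). Constants $c,C$ depend only on $N$, $\Lambda$ and the bounds in these hypotheses, and $\eps$ is small in terms of the same quantities. We put
\[
\delta=\sqrt\eps,\qquad \y=(1+|y|^2)^{1/2},\qquad J=(r,p,X),\qquad s=(x,r,p),
\]
and group the arguments of $G$ as $(x,y,J)$ or $(s,y,X)$, as convenient. By the Evans--Krylov theorem and its version for H\"older coefficients~\cite{CC,S}, all solutions in Sections~\ref{sec2}--\ref{sec4} are classical in the interior.

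Let $w(y;x,J)=w(y;s,X)$ be the corrector with zero mean. The effective operator $\bar G$ is convex in $J$ and uniformly elliptic~\cite{E}, and
\begin{equation}\label{cor}
\begin{split}
|\bar G(x,J)|+\|w(\cdot;x,J)\|_{C^2}&\le C(1+|J|),\\
|\bar G(x,J)-\bar G(x',J')|+\|w(\cdot;x,J)-w(\cdot;x',J')\|_\infty&\le C|J-J'|+C(1+|J|)|x-x'|.
\end{split}
\end{equation}
For the second line, subtract the two cell problems and use the maximum principle and the Krylov--Safonov Harnack inequality on $\T^N$.

We treat the oscillatory and the effective equations together. The symbol $H$ stands for either $G^\eps$ or $\bar G$, with $w_H=w$ in the first case and $w_H=0$ in the second. In both cases
\begin{equation}\label{sub}
H[\phi+\psi]\le H[\phi]+\mathcal L\psi,\qquad \mathcal L\psi:=\sup_{y,\beta}\{\Tr(a_\beta D^2\psi)+b_\beta\cdot D\psi+c_\beta\psi\}.
\end{equation}

The first lemma follows the compactness method of Avellaneda and Lin~\cite{AL}. See~\cite{KL2} for closely related estimates.

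\begin{lema}\label{reg}
Let $H[u]=0$ and $|u|\le1$ in $B_1$, and write $s(x)=(x,u(x),Du(x))$. Then $\|u\|_{C^2(B_{3/4})}\le C$. Suppose further that $x_0\in B_{1/2}$ and $|u-P|\le E\delta^2$ in $B_\delta(x_0)$, where $P$ is a quadratic polynomial with Hessian $X$, $|X|\le C_0$ and $\delta\le E\le C_0$. Then, for some affine $\ell$ and with $C$ depending also on $C_0$,
\begin{equation}\label{exp}
\big|u(x)-P(x)-\ell(x)-\eps^2w_H(x/\eps;s(x_0),X)\big|\le CE\,(\eps^2+|x-x_0|^2)\quad\mbox{in }B_\delta(x_0).
\end{equation}
\end{lema}

\begin{proof}
Fix $x_0\in B_{3/4}$. Let $P_J$ be the quadratic polynomial with jet $J$ at $x_0$, and $\Psi_J=P_J+\eps^2w_H(\cdot/\eps;x_0,J)$. We claim that there are $\alpha,\theta,\kappa\in(0,1/4)$ with the following property. If
\[
\eps/\kappa\le t\le\kappa,\qquad t(1+|J|)\le\kappa m,\qquad |u-\Psi_J|\le mt^2\ \mbox{ in }B_t(x_0),
\]
then $|u-\Psi_{J'}|\le\theta^\alpha m(\theta t)^2$ in $B_{\theta t}(x_0)$ for some $J'$ with $|J'-J|\le Cm$.

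Consider a sequence of operators and solutions satisfying the hypotheses with $\kappa\to0$, and let $\tilde u(x)=(u-\Psi_J)(x_0+tx)/(mt^2)$. In $B_t(x_0)$ we have $H[\Psi_J]=\bar G(x_0,J)+o(m)$. Hence $\tilde u$ solves a linear uniformly elliptic equation with right-hand side $-\bar G(x_0,J)/m+o(1)$. Since $|\tilde u|\le1$, touching with paraboloids shows that this constant is bounded. Along a subsequence, $\tilde u\to\tilde u_\infty$ locally uniformly by the Krylov--Safonov estimate, and $\bar G(x_0,J+(0,0,mY))/m$ converges to a convex uniformly elliptic $\tilde G(Y)$ with $|\tilde G(0)|\le C$.

Given a quadratic polynomial $Q$, let $J'$ be the jet at $x_0$ of $P_J+mt^2Q((\cdot-x_0)/t)$. By~\eqref{cor},
\[
\Psi_{J'}=\Psi_J+mt^2\big(Q((\cdot-x_0)/t)+o(1)\big),\qquad H[\Psi_{J'}]=m\big(\tilde G(D^2Q)+o(1)\big)\quad\mbox{in }B_t(x_0).
\]
Using $\Psi_{J'}$ as a perturbed test function, we get $\tilde G(D^2\tilde u_\infty)=0$. By the Evans--Krylov theorem there are universal $\alpha,\theta$ and a universally bounded $Q$ with $|\tilde u_\infty-Q|\le\theta^{2+\alpha}/2$ in $B_\theta$. The corresponding $J'$ satisfies the conclusion far along the sequence. This proves the claim.

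If $t$ is small and $t(1+|J|)\le\kappa m/2$, the claim can be iterated, with $t_k=\theta^kt$ and $m_k=\theta^{k\alpha}m$, until $t_k$ is comparable to $\eps$. The jets satisfy $|J_{k+1}-J_k|\le Cm_k$, and $|P_{J_{k+1}}-P_{J_k}|\le Cm_k\tau^2$ in $B_\tau(x_0)$ for $\tau\ge t_{k+1}$. Summing, the last jet $J_*$ satisfies
\begin{equation}\label{iter}
|J_*-J|\le Cm,\qquad |u-\Psi_{J_*}|\le Cm(\eps^2+|x-x_0|^2)\quad\mbox{in }B_t(x_0).
\end{equation}
First take $J=0$, $t$ a small constant and $m=t^{-2}$. The interior $C^{2,\alpha}$ estimate for $\eps^{-2}(u-P_{J_*})(x_0+\eps y)$ then gives the $C^2$ bound. Next take $P_J=P$, $t=\delta$ and $m=CE$. The $C^2$ bound gives $|(x_0,P(x_0),DP(x_0))-s(x_0)|\le C\delta$, so~\eqref{exp} follows from~\eqref{iter} and~\eqref{cor}.
\end{proof}

The second lemma is an approximate Jensen inequality. It passes from an average of supersolutions of $G$ to an inequality for $\bar G$, and it is the only place where (H2) is used.

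\begin{lema}\label{jensen}
Let $\nu$ be a probability measure on a countable set. Let $s_z=(x_z,r_z,p_z)$, $s=\sum\nu(z)s_z$, $d_z=|s_z-s|$, $X\in S^N$ and $U_z\in C^2(\R^N)$, with $|r_z|$, $|p_z|$, $|X|$, $|D^2U_z|$ and $\sum\nu(z)d_z^2$ at most $C_0$. Put $\Psi(y)=\frac12Xy\cdot y+w(y;s,X)$. Let $\eta>0$, let $m_z\ge0$ be square integrable for $\nu$, and let $h_z\le\bar G(s,X)+m_z$ be bounded. Assume that in $\R^N$
\begin{itemize}
\item[(i)] $G(s_z,y,D^2U_z(y))\le h_z+\eta\y^6$,
\item[(ii)] $|U_z-\Psi|\le m_z\y^6$,
\item[(iii)] $|\sum\nu(z)U_z-\Psi-\ell-W|\le\eta\y^6$ for some affine $\ell$ and some $W\in C(\T^N)$.
\end{itemize}
Then, with $C$ depending also on $C_0$,
\[
\bar G(s,X)\le\sum\nu(z)h_z+C\eta+C\sum\nu(z)\,d_z(d_z+m_z).
\]
\end{lema}

\begin{proof}
Let $g_\beta(s,y)=b_\beta\cdot p+c_\beta r+f_\beta$ and $\sigma_\beta(s,y)=\sqrt{2a_\beta(x,y)}$. Choose a periodic Borel map $y\mapsto\beta(y)$, with finitely many values, which attains the supremum in $G(s,y,D^2\Psi(y))=\bar G(s,X)$ up to $\eta$. Let $y_0\in[0,1]^N$ be a minimum point of $W$. Stochastic equations with bounded, measurable, uniformly nondegenerate coefficients have weak solutions~\cite[Section 2.6]{K1}. Thus, on some probability space with a Brownian motion $\mathsf B$, we can solve
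\[
dY_t=\sigma_{\beta_t}(s,Y_t)\,d\mathsf B_t,\qquad dY^z_t=\sigma_{\beta_t}(s_z,Y^z_t)\,d\mathsf B_t,\qquad \beta_t=\beta(Y_t),\quad Y_0=Y_0^z=y_0.
\]
If $a_\beta$ does not depend on $x$ we take $Y^z=Y$. Otherwise the equation for $Y^z$ has Lipschitz coefficients. Let $D=\sum\nu(z)d_z^2$. For $t\le1$,
\begin{gather*}
\|Y^z_t-Y_t\|_{L^4}\le Cd_z,\qquad \Big\|\sum\nu(z)(Y^z_t-Y_t)\Big\|_{L^2}\le CD,\\
\E\Big|\sum\nu(z)g_{\beta_t}(s_z,Y^z_t)-g_{\beta_t}(s,Y_t)\Big|\le CD.
\end{gather*}
The first bound is the usual stability estimate. The other two follow by Taylor expansion at $(s,Y_t)$, using (H1), (H2), $\sum\nu(z)(s_z-s)=0$ and Gronwall's lemma. By It\^o's formula,
\begin{align*}
\E\,U_z(Y^z_t)-U_z(y_0)+\E\int_0^tg_{\beta_\tau}(s_z,Y^z_\tau)\,d\tau&\le th_z+C\eta,\\
\E\,\Psi(Y_t)-\Psi(y_0)+\E\int_0^tg_{\beta_\tau}(s,Y_\tau)\,d\tau&\ge t\bar G(s,X)-\eta.
\end{align*}
With $R_z=U_z-\Psi$ we also have
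\[
U_z(Y^z_t)\ge U_z(Y_t)+D\Psi(Y_t)\cdot(Y^z_t-Y_t)-|DR_z(Y_t)||Y_t^z-Y_t|-C|Y^z_t-Y_t|^2.
\]
Since $Y$ is a martingale and $y_0$ minimizes $W$, (iii) gives $\sum\nu(z)(\E R_z(Y_t)-R_z(y_0))\ge-C\eta$. Combining these inequalities,
\begin{equation}\label{ito}
t\Big(\bar G(s,X)-\sum\nu(z)h_z\Big)\le C\eta+CD+C\sum\nu(z)\,d_z\,\|DR_z(Y_t)\|_{L^2}.
\end{equation}

Let $L=\Tr(a_{\beta(y)}(x,y)D^2\,\cdot\,)$ be the generator of $Y$, and $k=m_z+d_z+\eta$. By (i) and the bound on $h_z$, we have $LR_z\le Ck\y^6$. By (ii), $Z=m_z\y^6-R_z$ satisfies $0\le Z\le2k\y^6$. Hence $L(Z^2)\ge c|DZ|^2-Ck^2\y^{12}$, and It\^o's formula gives $\int_0^1\E|DR_z(Y_t)|^2dt\le Ck^2$. We conclude by integrating~\eqref{ito} over $t\in(0,1)$.
\end{proof}

\section{Rate of convergence for the Dirichlet problem.}\label{sec3}

\subsection{Regularization with a gain}
The next proposition is the main step.

\begin{prop}\label{main}
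Let $H[u]=0$ and $|u|\le1$ in $B_1$. There is $v\in C^3(\R^N)$ with $\|v\|_{C^2(\R^N)}\le C$ such that, for $x\in\bar B_{1/4}$,
\[
|v(x)-u(x)|\le C\eps,\qquad \bar G[v](x)+c\,\eps\sup_{B_\delta(x)}|D^3v|^2\le C\eps.
\]
\end{prop}

\begin{proof}
Multiplying by a cutoff function, we may assume by Lemma~\ref{reg} that $\|u\|_{C^2(\R^N)}\le C$, with $u$ unchanged in $B_{2/3}$.

Let $\chi_t$ be the convolution of four copies of the uniform probability density on $[-t/2,t/2]^N$, and $\bar u=u*\chi_\eps$. Convolution with $\chi_\eps$ preserves affine functions and turns $\eps$-periodic functions into constants. Let $\rho$ be the probability measure on $\eps\Z^N$ proportional to $\exp(-\sum_i|z_i|/\delta)$, and $\tilde\rho$ the probability density on $\R^N$ proportional to the same function. For a measure $\nu$ on $\eps\Z^N$ write $\nu\star f(x)=\sum_z\nu(z)f(x+z)$.

Let $\theta>0$ be a small constant, fixed in Step 1, and take $h\in\eps\mathbb N\cap[\theta\delta,2\theta\delta]$. With $\nabla_if=(f(\cdot+he_i)-f)/h$, define
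\[
\Phi_{ij}=\nabla_i\nabla_j\bar u,\qquad \omega^2=\eps+\eps\,\rho\star|D\Phi|^2.
\]
Then $|D^k\Phi|\le Ch^{-k}$ for $k=0,1,2$. In particular $D\Phi$ oscillates by at most $C\theta^{-2}$ on a cube of side $\eps$. So, with constants depending on $\theta$,
\begin{equation}\label{omega}
\omega(x)^2\asymp\eps+\eps\int\tilde\rho(z)|D\Phi(x+z)|^2dz,\qquad\mbox{and hence}\qquad\sup_{B_\delta(x)}\omega\le C\omega(x).
\end{equation}
Fix $x\in B_{1/3}$ and write $\omega=\omega(x)$, so that $\delta\le\omega\le C$.

\medskip
\noindent\emph{Step 1: $\omega$ controls the distance from $u$ to a quadratic polynomial.}
Let $X_0=\int\tilde\rho(z)\Phi(x+z)dz$ and $g(x')=u(x')-\frac12X_0x'\cdot x'$. With infima over affine functions, put
\begin{align*}
E(x')&=\delta+\mathbf 1_{\{|x'|\ge1/2\}}+\delta^{-2}\inf_\ell\|g-\ell\|_{L^\infty(B_\delta(x'))},\\
\tilde E(x')&=\delta+\mathbf 1_{\{|x'|\ge2/5\}}+\delta^{-2}\inf_\ell\|g-\ell\|_{L^\infty(B_{2\delta}(x'))}.
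\end{align*}
These functions are bounded, and $E(x')\le\tilde E(x'')$ if $|x'-x''|\le\delta$. The expansion~\eqref{exp} holds at every point $x'\in\R^N$, with $X=X_0$ and $E=E(x')$; for $|x'|\ge1/2$ it is just the $C^2$ bound. It implies
\begin{equation}\label{hess}
|D^2\bar u(x')-X_0|\le CE(x'),\qquad |g-g*\chi_\eps*\chi_h|(x')\le Ch^2E(x')+C\eps^2,
\end{equation}
with $C$ independent of $\theta$. Moreover, $\partial_{ij}(g*\chi_\eps*\chi_h)$ is the convolution of $(\Phi-X_0)_{ij}$ with a density bounded by $h^{-N}$ and supported in $B_{Ch}$. Therefore
\[
\tilde E(x')^2\le C_\theta\avg_{B_{3\delta}(x')}|\Phi-X_0|^2+C\theta^4\avg_{B_{3\delta}(x')}\tilde E^2+C\eps+C\mathbf 1_{\{|x'|\ge2/5\}}.
\]
We integrate against $\tilde\rho(x'-x)$, which varies by a bounded factor on balls of radius $3\delta$, and fix $\theta$ so small that the second term is absorbed. The last term contributes $O(e^{-c/\delta})$. For the first we use the Poincar\'e inequality for the product exponential measure~\cite{BL},
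\[
\int\tilde\rho(z)|\Phi(x+z)-X_0|^2dz\le4\delta^2\int\tilde\rho(z)|D\Phi(x+z)|^2dz.
\]
By~\eqref{omega} we obtain
\begin{equation}\label{excess}
\rho\star E^2(x)\le C\int\tilde\rho(z)\tilde E(x+z)^2dz\le C\omega^2.
\end{equation}

\medskip
\noindent\emph{Step 2: the function $v$.}
For a small constant $\kappa>0$, define on $\R^N$
\[
v=\rho\star\bar u-\frac{\kappa\eps}2\,\rho\star|\Phi|^2.
\]
For our fixed $x$, define a measure $\nu$ on $\eps\Z^N$ by requiring, for bounded $f$,
\[
\sum_z\nu(z)f(z)=\sum_z\rho(z)\Big(f(z)-\kappa\eps\sum_{i,j}\Phi_{ij}(x+z)\nabla_i\nabla_jf(z)\Big).
\]
It has mass $1$ and mean $0$. Recall that $\eps h^{-2}\le\theta^{-2}$, $|\Phi|\le C$, $\eps|D\Phi|\le C\delta$ and $\eps/\delta=\delta$. Summing by parts, we can fix $\kappa$, independently of $x$, so that
\begin{equation}\label{nu}
\rho/2\le\nu\le2\rho,\qquad|\nu(z-\eps e_i)-\nu(z)|\le C\delta\rho(z).
\end{equation}
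Let $\phi=\nu\star\bar u$, where $\nu$ is now held fixed. At the point $x$, differentiation gives
\begin{gather*}
v=\phi+O(\eps)=u+O(\eps),\qquad Dv=D\phi,\qquad D^2v=D^2\phi-\kappa\eps\,\rho\star\sum_{i,j}D\Phi_{ij}\otimes D\Phi_{ij},\\
|D^3v-D^3\phi|\le C\eps\,\rho\star(|D\Phi||D^2\Phi|)\le C\omega/\delta.
\end{gather*}
These formulas are valid at any point of $\R^N$, so $\|v\|_{C^2}\le C$. By ellipticity,
\[
\bar G[v](x)\le\bar G[\phi](x)-c\,\omega^2+C\eps.
\]
In view of~\eqref{omega} and Young's inequality, it remains to prove that
\begin{equation}\label{goal}
|D^3\phi(x)|\le C\omega/\delta,\qquad\bar G[\phi](x)\le C\delta\omega.
\end{equation}

\medskip
\noindent\emph{Step 3: proof of~\eqref{goal}.}
Translating the variable $y$, we may assume $x/\eps=0$ in $\T^N$. Let $s_z=s(x+z)$, $s=\sum\nu(z)s_z$ and $X=D^2\phi(x)$. Then $s=(x,\phi(x),D\phi(x))+O(\eps)$ and $d_z=|s_z-s|\le C(|z|+\delta)$. By~\eqref{hess} and~\eqref{excess}, $|X-X_0|\le C\omega$. Put $m_z=C(E(x+z)+|z|+\omega)$ with $C$ large. Then
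\begin{equation}\label{sums}
\sum\rho(z)m_z^2\le C\omega^2,\qquad\sum\nu(z)d_z(d_z+m_z)\le C\delta\omega.
\end{equation}
By~\eqref{exp} and~\eqref{cor}, subtracting an affine function from $\eps^{-2}u(x+z+\eps y)$ gives a function $U_z(y)$ with
\begin{equation}\label{Uz}
\big|U_z(y)-\tfrac12Xy\cdot y-w_H(y;s,X)\big|\le m_z\y^3\quad\mbox{in }\R^N.
\end{equation}
For $|y|\ge1/\delta$, where~\eqref{exp} does not apply, we used $|D^2U_z|\le C$ and $\y^2\le\delta\y^3$.

Let $V(y)=\eps^{-2}(\nu\star u)(x+\eps y)$. Up to affine functions, $V$ equals $\sum\nu(z)U_z$, and $V(\cdot+e_i)-V$ equals $\sum(\nu(z-\eps e_i)-\nu(z))U_z$. The coefficients in the last sum add up to zero, so~\eqref{nu}, \eqref{sums} and~\eqref{Uz} give
\[
V(y+e_i)-V(y)=\mbox{affine}+O(\delta\omega\y^3).
\]
This has two consequences. First, $\partial_i\chi_1$ is a unit difference in the direction $e_i$ of a compactly supported $W^{2,1}$ function. Hence $V*\chi_1=\eps^{-2}\phi(x+\eps\,\cdot)$ has third derivatives $O(\delta\omega\y^3)$. At $y=0$ this is the first inequality in~\eqref{goal}. Second, the unit differences of $\tilde W=V-V*\chi_1$ are $O(\delta\omega\y^3)$. Hence $\tilde W$ is within $O(\delta\omega\y^4)$ of the periodic function $\sum_{k\in\Z^N}(\chi_1\tilde W)(\cdot+k)$. Altogether,
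\begin{equation}\label{V}
V(y)=\tfrac12Xy\cdot y+\mbox{affine}+\mbox{periodic}+O(\delta\omega\y^6).
\end{equation}

Suppose $H=G^\eps$. We may assume $\bar G(s,X)\ge0$, since otherwise there is nothing to prove. The equation and the $C^2$ bound give $G(s_z,y,D^2U_z)\le h_z+C\eps|y|$ in $\R^N$, with $h_z=C\mathbf 1_{\{|x+z|\ge1/2\}}\le m_z$. By~\eqref{Uz} and~\eqref{V}, Lemma~\ref{jensen} applies with $\eta=C\delta\omega$.

Suppose $H=\bar G$. Let $X_z=D^2\bar u(x+z)$ and $h_z=\bar G(s_z,X_z)$. Convexity in the matrix variable gives $h_z\le C\eps+C\mathbf 1_{\{|x+z|\ge1/2\}}$. We have $\sum\nu(z)X_z=X$. By~\eqref{hess} and~\eqref{cor}, Lemma~\ref{jensen} applies to the functions $\frac12X_zy\cdot y+w(y;s_z,X_z)$, with $\eta=\eps$.

In both cases $\sum\nu(z)h_z\le C\eps$, so the lemma and~\eqref{sums} give $\bar G(s,X)\le C\delta\omega$. This proves~\eqref{goal}.
\end{proof}

\subsection{Comparison}
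We now compare the two equations locally.

\begin{prop}\label{local}
Let $H,\tilde H\in\{G^\eps,\bar G\}$, and let $H[u]=0$ and $|u|\le1$ in $B_1$. Let $\tilde u,\psi\in C^2(B_1)$ satisfy $\tilde H[\tilde u]\ge0$ and $\tilde u\le u+\psi$, with $\tilde u(0)=u(0)+\psi(0)$. Then $\sup_{B_{1/4}}\mathcal L\psi\ge-C\eps$.
\end{prop}

\begin{proof}
Take $v$ from Proposition~\ref{main} and write $Jv=(v,Dv,D^2v)$. Let $(x,x')\in\bar B_{1/4}\times\R^N$ maximize
\[
\tilde u(x)-\psi(x)-v(x)-\eps^2w_{\tilde H}(x/\eps;x',Jv(x'))-K\eps|x|^2-A\eps|x-x'|^2.
\]
We fix $K$ large. Comparison with $(0,0)$ then shows that $x$ is an interior point and that $|\tilde u-\psi-v|(x)\le C\eps$. For large $A$, comparison with $(x,x)$ gives first $|x-x'|<\delta$, and then, by~\eqref{cor},
\[
|x-x'|\le C\eps\tau/A,\qquad\tau:=1+\sup_{B_\delta(x)}|D^3v|.
\]
We use the first and second order conditions in $x$, the inequality~\eqref{sub}, and the cell problem at $(x',Jv(x'))$. They give
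\[
0\le\tilde H[\tilde u](x)\le\mathcal L\psi(x)+\bar G[v](x)+C\tau|x-x'|+CA\eps\le\mathcal L\psi(x)+\Big(\frac CA-c\Big)\eps\tau^2+CA\eps.
\]
It remains to fix $A\ge C/c$.
\end{proof}

Let $M^\pm$ be the Pucci operators with constants $\Lambda^{-1},\Lambda$, and $\mathcal P^+\psi=M^+(D^2\psi)+\sup_\beta\|b_\beta\|_\infty|D\psi|$.

\begin{proof}[Proof of Theorem~\ref{teo2}]
Both $v^\eps$ and $v$ are bounded by $Cd$ and satisfy Pucci inequalities with bounded right-hand sides. We use Krylov's boundary estimate for such functions~\cite[Theorem 1.1]{SS}: there is $\alpha\in(0,1)$ such that, for each $x_*\in\partial\Omega$, each of them is within $C|x-x_*|^{1+\alpha}$ of an affine function with coefficients bounded by $C$.

Fix $\psi\in C^2(\Omega)\cap C(\bar\Omega)$ with $\psi\ge0$ and $\mathcal P^+\psi\le-d^{\alpha-2}$. One can take a multiple of $d^\alpha$, smoothed away from $\partial\Omega$, plus a multiple of $C-e^{kx_1}$ with $k$ large. Suppose that $v^\eps-v-K\eps\psi$ has a positive maximum $m$ at $x_0$, and let $R=d(x_0)/2$. If $R\le C_1\eps$, where $C_1$ is a large constant, then $m\le C\eps$.

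Otherwise, let $\ell$ be the affine function associated with $v$ at a boundary point nearest to $x_0$. For a suitable constant $C_2$, the functions
\[
u=\frac{(v-\ell)(x_0+R\,\cdot)}{C_2R^{1+\alpha}},\qquad\tilde u=\frac{(v^\eps-\ell)(x_0+R\,\cdot)}{C_2R^{1+\alpha}}
\]
satisfy $|u|\le1$, $\bar G[u]=0$ and $G^{\eps/R}[\tilde u]=0$ in $B_1$. Here $G$ has the coefficients
\[
a_\beta,\qquad Rb_\beta,\qquad R^2c_\beta,\qquad C_2^{-1}R^{1-\alpha}(b_\beta\cdot D\ell+c_\beta\ell-f),
\]
evaluated at $(x_0+Rx,\,x_0/\eps+y)$. They satisfy (H1), (H2) uniformly for $x\in B_{3/2}$. We extend them to $\R^N$ by composing with a fixed smooth map into $B_{3/2}$ which is the identity on $B_1$. Apply Proposition~\ref{local} with the test function $(K\eps\psi(x_0+R\,\cdot)+m)/(C_2R^{1+\alpha})$. Since $c_\beta\le0$, it gives $-cK\eps/R\ge-C\eps/R$, which is false for a large constant $K$.

Thus $v^\eps-v\le C\eps$. Exchanging the roles of $v^\eps$ and $v$ gives the other inequality.
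\end{proof}

\section{Proof of Theorem~\ref{teo1}.}\label{sec4}

As in~\cite{DRT}, where the idea is taken from Kesavan~\cite{Ke}, we compare both eigenfunctions with the solution of an auxiliary Dirichlet problem.

\begin{proof}[Proof of Theorem~\ref{teo1}]
Subtracting a constant from the $c_\beta$, we may assume $c_\beta\le-1$. The eigenvalues then lie in $[1,C]$, see~\cite[Section 2]{DRT}, so it suffices to consider small $\eps$. Barriers give $u,u^\eps\le Cd$, and interior estimates give $|Du|+d|D^2u|\le C$. Let $v^\eps$ solve
\[
F^\eps[v^\eps]=-\bar\lambda u\ \mbox{ in }\Omega,\qquad v^\eps=0\ \mbox{ on }\partial\Omega.
\]
By Theorem~\ref{teo2},
\begin{equation}\label{pivot}
\|v^\eps-u\|_\infty\le C\eps,\qquad|F^\eps[v^\eps]+\bar\lambda v^\eps|\le C_1\eps.
\end{equation}
In particular $v^\eps$ is a nonnegative supersolution which exceeds $1/2$ on a ball of fixed radius. By Hopf's lemma, $v^\eps\ge cd$.

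Let $\zeta$ solve $\mathcal P^+\zeta=-1$ with zero boundary values, so that $0\le\zeta\le Cd\le Cv^\eps$. The functions $v_\pm=v^\eps\pm C_1\eps\zeta$ are positive in $\Omega$, vanish on $\partial\Omega$, and satisfy
\[
F^\eps[v_+]\le-\bar\lambda v^\eps\le-(\bar\lambda-C\eps)v_+,\qquad F^\eps[v_-]\ge-\bar\lambda v^\eps\ge-(\bar\lambda+C\eps)v_-.
\]
The first inequality and~\eqref{char} give $\lambda^\eps\ge\bar\lambda-C\eps$. The second shows that $F^\eps+\bar\lambda+C\eps$ violates the maximum principle, so $\lambda^\eps\le\bar\lambda+C\eps$.

For the eigenfunctions, let $t=\inf_\Omega v^\eps/u^\eps\in(0,C]$ and $z=v^\eps-tu^\eps$. Then $z\ge0$ and $\inf_\Omega z/d=0$. By~\eqref{pivot} and the eigenvalue estimate,
\[
F^\eps[v^\eps]-F^\eps[tu^\eps]+\bar\lambda z=O(\eps).
\]
So $z$ solves a linear uniformly elliptic equation with bounded coefficients and right-hand side $O(\eps)$. For each compact $K\subset\Omega$, the Harnack inequality and Hopf's barrier give $z\ge(c_K\sup_Kz-C_K\eps)\,d$ in $\Omega$. Hence $\sup_Kz\le C_K\eps/c_K$. We fix $K$ with $|\Omega\setminus K|$ so small that the zeroth order term is absorbed in the Alexandrov--Bakelman--Pucci estimate on $\Omega\setminus K$. Then $z\le C\eps$ in $\Omega$, and so $\|tu^\eps-u\|_\infty\le C\eps$. The normalization forces $|t-1|\le C\eps$, which ends the proof.
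\end{proof}

Convexity entered this argument only through Theorem~\ref{teo2} and the interior estimates, and both pass to concave operators by a change of sign. Thus Theorem~\ref{teo1} also holds with an infimum in~\eqref{F}, or equivalently for the negative principal eigenpair.

\begin{remark}\label{sharp}\rm
The rate is optimal. Let $\Omega=(0,1)$, $g(y)=\sin2\pi y$ and $F=X+g'(y)p-g''(y)r$. Then $\bar F=X$ and $\bar\lambda=\pi^2$. The substitution $u^\eps=e^{\eps^2g(x/\eps)}\phi$ turns the eigenvalue problem into
\[
(k\phi')'+(\eps+\eps^2)g'(x/\eps)^2k\phi=-\lambda^\eps k\phi,\qquad k=e^{(\eps+2\eps^2)g(x/\eps)}.
\]
The Rayleigh quotient of $\sin\pi x$ gives $\lambda^\eps\le\pi^2-2\pi^2\eps+O(\eps^2)$.
\end{remark}

\section{Proof of Theorem~\ref{teo3}.}\label{sec5}

Formally, the coefficient of $\eps$ in $\lambda^\eps-\bar\lambda$ is an integral of third derivatives of $u$ against an adjoint solution of the linearized effective equation. We make this integral arbitrarily large while the ellipticity stays fixed.

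\subsection{An algebraic construction}
For a symmetric trilinear form $T$ and a symmetric matrix $B$, write $T[e]=T(e,\cdot,\cdot)$ and let $B:T$ be the vector defined by $(B:T)\cdot e=\Tr(BT[e])$. With $\xi^3=\xi\otimes\xi\otimes\xi$ we have $B:\xi^3=(B\xi\cdot\xi)\xi$. We call $T$ \emph{nondegenerate} if $T[e]\ne0$ for all $e\neq0$.

A \emph{state} is a pair $(B,T)$ with $B>0$ and $B:T=0$. One should think of $T$ as $D^3u$, and of $B$ as the linearized diffusion matrix times the adjoint solution. A \emph{splitting} of $(B,T)$ in the direction $\xi\neq0$ is a finite family of states $(B_i,T+t_i\xi^3)$ with $\sum B_i=B$. We need three observations.
\begin{itemize}
\item[(S1)] If only $\sum B_i<B$, one more state completes the family to a splitting. Indeed, $(B-\sum B_i):T$ is parallel to $\xi$.
\item[(S2)] The weights $p_i=B_i\xi\cdot\xi/B\xi\cdot\xi$ satisfy $\sum p_i=1$ and $\sum p_it_i=0$. All convex combinations of the pairs $(B_i/p_i,T+t_i\xi^3)$ are states. Both facts follow from $B_i:T=-t_ip_i(B\xi\cdot\xi)\xi$.
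\item[(S3)] If $T$ is nondegenerate, so is every $T+t\xi^3$. Indeed, $T[e]=-t(\xi\cdot e)\,\xi\otimes\xi$ and $\Tr(BT[e])=0$ force $T[e]=0$.
\end{itemize}

\begin{lema}\label{tree}
For some $N$ there are a state $(I,T_0)$ in $\R^N$, with $T_0$ nondegenerate, and a finite tree of splittings with root $(I,T_0)$, whose leaves of the form $(\beta I,\tau T_0)$ with $\tau>0$ satisfy $\sum\beta\tau\ge2$. Moreover, in suitable orthonormal coordinates, $\nu:=T_0(e_2,e_2,\cdot)$ is nonzero and orthogonal to $e_1$, and $T_0(e_1,\nu,\cdot)=0$.
\end{lema}

\begin{proof}
Let $n$ be large; constants in this proof do not depend on $n$. We work in
\[
\mathcal H=\Big\{(x_1,\dots,x_n)\in(\R^3)^n:\ \sum x_j=0\Big\},\qquad N=3(n-1).
\]

\noindent\emph{Step 1: configurations and moves.}
A \emph{configuration} consists of $n$ pairs $(\cB_j,\cT_j)$ in $\R^3$ such that $0<\cB_i\le100\cB_j$ for all $i,j$, and $\ell=\cB_j:\cT_j\in\R^3$ does not depend on $j$. Let $\pi_j=e_j-\frac1n(1,\dots,1)\in\R^n$, and put
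\[
T=\sum_j\cT_j(x_j,x_j,x_j),\qquad B=\sum_j\hat\cB_j\otimes\pi_j\pi_j^T,\qquad\hat\cB_j=\cB_j-\frac1{n(n-1)}\sum_i\cB_i.
\]
Since $\cB_j/2\le\hat\cB_j<\cB_j$, the matrix $B$ has range $\mathcal H$ and is positive there. Its $j$-th diagonal block is $(1-\frac2n)\hat\cB_j+n^{-2}\sum_i\hat\cB_i=(1-\frac2n)\cB_j$. Hence $B:T$ is the form $(1-\frac2n)\sum_j\ell\cdot x_j$, which vanishes on $\mathcal H$. So $(B,T)$ is a state in $\mathcal H$. We allow two kinds of moves between configurations.
\begin{itemize}
\item[(a)] For one index $j$ and one $\zeta\in\R^3\setminus\{0\}$, replace $(\cB_j,\cT_j)$ by a random pair $(\cB_j',\cT_j+t\zeta^3)$ with finitely many values, keeping $\ell$, where $\E\cB_j'\le(1+n^{-2})\cB_j$.
\item[(b)] Keep every $\cT_j$ and replace every $\cB_j$ by some $\cB_j'\le\cB_j/2$. Here $\ell$ may change.
\end{itemize}
In case (a), $\E\hat\cB_i'\le(1+Cn^{-2})\hat\cB_i$ for all $i$. Hence $\kappa\,\E B'<B$ with $\kappa=1-C'n^{-2}$. In case (b), $B'<B$. By (S1), the outcomes of a move are part of a splitting, once their matrices are multiplied by $\kappa$ times their probabilities. Consequently, if at most $Cn^2$ moves lead with probability at least $1/2$ to a fixed state $(B_*,T_*)$, then there is a tree with leaves $(\beta_iB_*,T_*)$ such that $\sum\beta_i\ge c$.

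A configuration is \emph{standard} if all its pairs equal $(\mathrm{diag}(b_1,b_2,b_3),\sum_at_ae_a^3)$, with $\ell_a=b_at_a>0$. By $n$ deterministic moves (a) with $\zeta=e_a$, we can multiply $b_a$ by any factor in $[1/2,1]$ and keep $\ell$. We call this \emph{lowering}.

\medskip
\noindent\emph{Step 2: amplification.}
Consider a standard configuration with $\log b_a,\log\ell_a=O(n)$. We claim that $O(n^2)$ moves lead, with probability $1-o(1)$, to a fixed configuration of the same kind in which $\ell$ has become
\begin{equation}\label{amp}
(n^{-6}\ell_1,\ n^{-6}\ell_2,\ L\ell_3),\qquad\mbox{where }L=L(n)\ge e^{cn^{1/3}}.
\end{equation}

The moves are invariant under multiplication of all the $\cT_j$ by a positive number. They are also invariant under diagonal changes of variables in $\R^3$, which change $b_a$ at will and preserve $\ell_a\sqrt{b_a}$. After $O(n)$ lowerings we may therefore assume
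\[
(b_1,b_2,b_3)=(\tfrac12,\tfrac12,e^{-n}),\qquad\ell=(\Gamma,\Gamma,1),\qquad\Gamma=e^{10n}.
\]
Let $\zeta_\pm=e_1\pm e_2+e_3$. We use pairs described by parameters $k,\gamma,b,q,s_+,s_-$. Put $q_\pm=k(1\pm\gamma)s_\pm$ and
\[
\cT=2\Gamma(e_1^3+e_2^3)+(q/b)\,e_3^3+s_+\zeta_+^3+s_-\zeta_-^3,
\]
and determine $\cB$ by $\cB_{23}=0$, $\cB_{33}=b$ and
\[
\cB\zeta_\pm\cdot\zeta_\pm=k(1\pm\gamma),\qquad\cB_{11}=\frac k2-\frac{q_++q_-}{2\Gamma},\qquad\cB_{22}=\frac k2-\frac{q_+-q_-}{2\Gamma}.
\]
Then $\cB:\cT=(k\Gamma,\,k\Gamma,\,q_++q_-+q)$, $\cB_{12}=k\gamma/2$ and $\cB_{13}=(q_+/\Gamma-b)/2$. We will always have $n^{-6}\le k\le1$, $|\gamma|\le3/4$, $e^{-3n}\le b\le e^{-n}$ and $|s_\pm|\le e^n$. So, as a quadratic form, $\cB$ is within a factor $1+O(e^{-n/3})$ of
\[
\frac k2\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}\oplus(b).
\]
One move (a) per pair, which changes only $\cB_{13}$, brings us to $k=q=1$ and $\gamma=s_\pm=0$. Put $\mu=s_+-s_-$. While $k=1$, the following operations preserve $\ell_3=s_++s_-+\gamma\mu+q$ and are moves of type (a).
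\begin{itemize}
\item[(I$_\pm$)] Multiply $b$ and $q$ by a common factor in $[1/2,1]$, and change $s_\pm$ so that $q_\pm$ receives what $q$ has lost. The direction is $\zeta_\pm$.
\item[(II)] Multiply $b$ by a factor in $[1/2,1]$ and keep $q$. The direction is $e_3$.
\item[(III)] Add a random number $\Delta$ to $q$ and subtract $\Delta/\mu$ from $\gamma$, where $|\E\Delta|\le Cn^{-3}\mu$. The direction is $e_3$.
\end{itemize}
Each operation below is applied to all $n$ pairs before the next one begins. This keeps $\cB_i\le100\cB_j$.

Let $\theta=n^{-2/3}$. After $O(\log n)$ operations (I$_+$) we have $1/2\le\mu\le1$ and $|q|\le\theta\mu$. We then repeat the following round $n$ times. First use (III), with $\E\Delta=0$, to send $q$ to one of the values $\pm\theta\mu$. According to the sign, use (I$_\pm$) to add $\pm\theta\mu/4$ to $s_\pm$; this removes a fraction $(1\pm\gamma)/4<1/2$ of $q$. Finally use (II), so that $b$ is exactly halved in the round.

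Whatever the sign, a round multiplies $\mu$ by $1+\theta/4$ and preserves $|q|\le\theta\mu$ and $s_-\le0\le s_+$. For each pair, $\gamma$ is a martingale with increments at most $2\theta$. We give up as soon as some $|\gamma|$ exceeds $1/2$. By Azuma's inequality this has probability at most $2n\exp(-n^{1/3}/32)$. Otherwise all pairs end with the same $b$ and the same $\mu=\mu_*$, and $\log\mu_*\asymp n^{1/3}$.

It remains to return to a standard configuration. Apply (I$_+$) with factor $1/2$ exactly $\lceil3\log_2n\rceil$ times. Then $|q|\le n^{-3}\mu_*$, $\mu\ge\mu_*/2$ and $|s_\pm|\le2\mu_*$. A deterministic operation (III) makes $q=n^{-3}\mu_*$ in every pair. Let $L=n^{-3}\mu_*/4$. Keeping $\cT$, pass to $k=n^{-6}$ and $\gamma=0$, and multiply $b$ and $q$ by the factor which makes $q_++q_-+q=L$. This factor is $\frac14+O(n^{-3})$, so we have made a move (b). Next set $s_+=0$ and then $s_-=0$, keeping $q/b$ and $\ell$. This changes $b$ by factors $1+O(n^{-3})$, so these are moves (a). A last move per pair removes $\cB_{13}$. This proves the claim.

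\medskip
\noindent\emph{Step 3: conclusion.}
Start from the standard configuration with all $b_a=t_a=1$. Its state is $(B_0,T_0)$, where $T_0=\sum_{j,a}x_{j,a}^3$ and $B_0$ is a multiple of the identity of $\mathcal H$. Apply Step 2 three times, permuting the coordinates of $\R^3$ cyclically, and then lower until $b_1=b_2=b_3=:b$. By~\eqref{amp}, the final state is $(bB_0,\,b^{-1}n^{-12}L\,T_0)$. By Step 1 we get a tree with $\sum\beta\tau\ge cn^{-12}L$, which exceeds $2$ for large $n$.

The forms $x_{j,a}^2$ are linearly independent on $\mathcal H$, so $T_0$ is nondegenerate. Finally, $\mathcal H$ is the orthogonal sum of three subspaces indexed by $a$, and $T_0$ splits accordingly. Take $e_1$ in the first, and $e_2$ in the second with $T_0(e_2,e_2,e_2)\ne0$.
\end{proof}

Call the leaves $(\beta I,\tau T_0)$ with $\tau>0$ \emph{good}. Grafting rescaled copies of the tree onto its good leaves, repeatedly, we obtain finite trees with $\sum\beta\tau$ as large as we wish. Up to positive multiples of $B$ and of $T$, all their states, including the convex combinations in (S2), lie in one compact set of states. Fix $\Lambda\ge2$ such that each of these matrices $B$ has a multiple between $2\Lambda^{-1}I$ and $\Lambda I/2$. Let $M^+$ be the maximal Pucci operator with constants $\Lambda^{-1},\Lambda$. By (S3), all the corresponding forms $T$ satisfy
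\begin{equation}\label{pos}
M^+(T[e])>0\quad\mbox{for }e\ne0.
\end{equation}

\subsection{The operator}
Let $\Omega=B_3$. Multiplying $T_0$ by a small constant, we can choose $u_0\in C^\infty(\bar\Omega)$, positive in $\Omega$, such that $u_0=1+T_0(x,x,x)/6\ge3/4$ in $B_2$ and $u_0$ is a first Dirichlet eigenfunction of the Laplacian near $\partial\Omega$. Call $u\in C^\infty(\bar\Omega)$ \emph{admissible} if $u=u_0$ outside $B_1$ and near the origin, $\|u-u_0\|_{C^2}<1/4$, and for some $c_u>0$
\begin{equation}\label{graph}
M^+(D^2u(x)-D^2u(z))\ge c_u|x-z|\quad\mbox{for }x,z\in\bar B_2.
\end{equation}
By~\eqref{pos}, $u_0$ is admissible. Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and let $\chi(t)=a\sin2\pi t$. Define
\begin{align*}
G_u(x,r,X)&=\zeta(x)\min_{z\in\bar B_2}M^+\Big(X-\frac r{u(x)}D^2u(z)\Big)+(1-\zeta(x))\Big(\Tr X-\frac{\Delta u_0(x)}{u_0(x)}r\Big),\\
F_u(x,y,r,X)&=G_u\big(x,r,X-\chi''(y_1)X_{22}\,e_1\otimes e_1\big).
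\end{align*}
Let $Q=e_1\otimes\nu+\nu\otimes e_1$. We fix $a>0$ so small that $F_u$ is uniformly elliptic and $\|\chi'Q\|_\infty\le1/2$. Then $F_u$ has the form required in Theorem~\ref{teo3}, with bounds independent of $u$. The function $\chi(y_1)X_{22}$ solves the cell problem, so $\bar F_u=G_u$. By~\eqref{graph}, $G_u[u]=0$. Hence $\bar\lambda(F_u)=0$.

\begin{lema}\label{step}
Let $u$ be admissible and $k,\eta>0$. There is an admissible $\hat u$ with $\|\hat u-u\|_{C^2}\le\eta$ such that $\lambda^\eps(F_{\hat u})\le-k\eps$ for all small $\eps$.
\end{lema}

\begin{proof}
Fix $\varrho\in(0,1)$ with $u=u_0$ in $B_\varrho$. Let $K$ be large and $c_0=\Tr(Q^2)\int_0^1(\chi')^2>0$. We may decrease $\eta$ after $K$ has been chosen.

\medskip
\noindent\emph{Step 1: matrices on the tree.}
For a node of one of our trees, let $V$ be $c_0\sum\beta\tau$, the sum being over the good leaves descending from it. Choose a tree with $V\ge K\Lambda N$ at the root. We attach a matrix $P$ to each node, starting with $P=0$ at the root. At a splitting in the direction $\xi$ we put $P_i=P+s_i\,\xi\otimes\xi$, where $s_i$ is defined by
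\[
\Tr\big(B_i(P_i-K\Lambda I)\big)+V_i=p_i\big[\Tr\big(B(P-K\Lambda I)\big)+V\big].
\]
Summing over $i$ gives $\sum p_is_i=0$. The bracket is nonnegative at the root, and hence at every node. For a good leaf $(\beta_iI,\tau_iT_0)$ put $A_i=I$. For any other leaf $(B_i,T_i)$ put $\tau_i=0$, and let $A_i$ be a multiple of $B_i$ between $\Lambda^{-1}I$ and $\Lambda I$. Then every leaf satisfies
\begin{equation}\label{leaf}
A_i:T_i=0,\qquad\Tr(A_iP_i)+c_0\tau_i\ge K.
\end{equation}

\medskip
\noindent\emph{Step 2: lamination.}
We construct an admissible $\hat u$ and a function $\psi$, with $\hat u-u,\psi\in C_c^\infty(B_\varrho\setminus\{0\})$, $\|\hat u-u\|_{C^2}\le\eta$ and $|\psi|\le1$, such that:
\begin{itemize}
\item $(D^3\hat u,D^2\psi)=(T_i,P_i)$ on disjoint open sets $O_i\subset B_\varrho$ indexed by the leaves, and $|B_\varrho\setminus\bigcup O_i|<\eta$;
\item $|D^3\hat u|+|D^2\psi|\le C_K$ in $B_\varrho$, with $C_K$ independent of $\eta$.
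\end{itemize}
Start from $(\hat u,\psi)=(u,0)$ and $O=B_\varrho\setminus\{0\}$, and treat the splittings one at a time. Suppose $(D^3\hat u,D^2\psi)=(T,P)$ on the open set $O$ attached to a node. The $1$-periodic step function equal to $(t_i,s_i)$ on intervals of length $p_i$ has zero mean. So a slight mollification of it has the form $(h_1''',h_2'')$ with $h_1,h_2$ periodic. Take $\varphi\in C_c^\infty(O;[0,1])$ equal to $1$ on an open set of nearly full measure in $O$. For small $r>0$, add $r^3\varphi\,h_1(\xi\cdot x/r)$ to $\hat u$ and $r^2\varphi\,h_2(\xi\cdot x/r)$ to $\psi$. In $O$ we now have
\[
D^3\hat u=T+\varphi h_1'''\xi^3+O(r),\qquad D^2\psi=P+\varphi h_2''\,\xi\otimes\xi+O(r),
\]
and the values of the children are taken exactly on open sets which nearly fill $O$. The change of $\hat u$ is $O(r)$ in $C^2$.

We check that~\eqref{graph} persists for small $r$. Let $d_0=\mathrm{dist}(\mathrm{supp}\,\varphi,\partial O)$. For $|x-z|\ge d_0$ it persists because the change is small in $C^2$. If $|x-z|<d_0$ and one of the two points lies in $\mathrm{supp}\,\varphi$, the segment joining them lies in $O$. Then $D^2\hat u(x)-D^2\hat u(z)=T'[x-z]+O(r|x-z|)$, with $T'$ in the convex hull of the forms $T+t_i\xi^3$, and~\eqref{pos} applies. For the remaining pairs nothing has changed.

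\medskip
\noindent\emph{Step 3: an approximate solution.}
Let $g=\partial_{22}\hat u$. Choose $\varphi_i\in C_c^\infty(O_i;[0,1])$ equal to $1$ on open sets $O_i'$, such that $Z=\bar B_\varrho\setminus\bigcup O_i'$ has measure less than $\eta$. For smooth periodic functions $\vartheta_i$ to be chosen, put
\[
v^\eps=\hat u+\eps\psi+\eps^2\chi(x_1/\eps)g+\eps^3\sum_i\varphi_i\,\vartheta_i(x_1/\eps).
\]
Then $F_{\hat u}^\eps[v^\eps]=G_{\hat u}(x,\hat u+\eps\psi,D^2\hat u+\eps Y)+O(\eps^2)$, where
\[
Y=D^2\psi+\chi'\,(e_1\otimes Dg+Dg\otimes e_1)+\Big(\sum_i\varphi_i\vartheta_i''-\chi''\partial_{22}\psi\Big)e_1\otimes e_1.
\]
On $O_i'$ the matrix $Y$ depends only on $y_1=x_1/\eps$. There, let $A=I+\chi'(y_1)Q$ if the leaf is good, and $A=A_i$ otherwise. By Lemma~\ref{tree}, $A:T_i=0$ and $A_{11}$ is constant. So we can choose $\vartheta_i$ to make $\Tr(AY)$ equal to its mean in $y_1$. On a good leaf $Dg=\tau_i\nu$. Hence, in both cases, this mean is $\Tr(A_iP_i)+c_0\tau_i$, which is at least $K$ by~\eqref{leaf}.

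Let $x\in O_i'$. If $z$ is close to $x$, then
\[
M^+(D^2\hat u(x)-D^2\hat u(z)+\eps Y)\ge\Tr\big(A(T_i[x-z]+\eps Y)\big)\ge K\eps.
\]
For the other $z$, the same bound follows from~\eqref{graph} when $\eps$ is small. Outside the sets $O_i'$ we just use that $G_{\hat u}$ is Lipschitz and $G_{\hat u}[\hat u]=0$. Since $|\psi|\le1$, we obtain, for small $\eps$,
\begin{equation}\label{three}
\eps^{-1}F^\eps_{\hat u}[v^\eps]\ge\begin{cases}K-C&\mbox{in }\bigcup O_i',\\ -C_K&\mbox{in }Z,\\ -C_u&\mbox{in }\Omega\setminus B_\varrho.\end{cases}
\end{equation}
Here $C$ and $C_u$ do not depend on $K$ or $\eta$, and $C_K$ does not depend on $\eta$.

\medskip
\noindent\emph{Step 4: a subsolution.}
Let $M_*^-$ be a minimal Pucci operator and $C_*$ a constant such that $F^\eps_{\hat u}[v+\phi]\ge F^\eps_{\hat u}[v]+M_*^-(D^2\phi)-C_*|\phi|$ for every admissible $\hat u$. Put $k'=k(1+\|u_0\|_\infty)+2C_*$. Choosing $m$ and then $K_0$ large, the function $\psi_0=K_0(e^{-m|x|^2}-e^{-9m})$ satisfies
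\[
M_*^-(D^2\psi_0)-C_*|\psi_0|\ge C_u+k'\quad\mbox{in }\Omega\setminus B_\varrho.
\]
In $B_\varrho$ the left-hand side is at least $-K_1$, for some $K_1>0$. Now fix $K=C+K_1+k'$, with $C$ as in~\eqref{three}.

Let $\psi_1$ solve $M_*^-(D^2\psi_1)=f$ in $\Omega$ with zero boundary values, where $f\ge0$ is smooth and $f\ge C_K+K$ on $Z$. If $\eta$ is small we can take $\|f\|_{L^N}$ small, and then $|\psi_1|\le1$ by the Alexandrov--Bakelman--Pucci estimate. By~\eqref{three}, for small $\eps$ the function $\underline v=v^\eps+\eps(\psi_0+\psi_1-1)$ satisfies
\[
F^\eps_{\hat u}[\underline v]\ge(k'-2C_*)\eps\ge k\eps\,\underline v\quad\mbox{in }\Omega.
\]
It is negative on $\partial\Omega$ and positive at the origin. So a positive multiple of $\underline v$ touches the principal eigenfunction from below at an interior point, and this gives $k\eps\le-\lambda^\eps(F_{\hat u})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
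Start from $u_0$ and $\eps_0=1$. By Lemma~\ref{step} we choose inductively admissible functions $u_k$ and numbers $0<\eps_k\le\eps_{k-1}/2$ such that
\[
\|u_k-u_{k-1}\|_{C^2}\le\eps_{k-1}/16,\qquad\lambda^{\eps_k}(F_{u_k})\le-k\eps_k.
\]
Then $u_k\to u$ in $C^2(\bar\Omega)$, with $\|u-u_k\|_{C^2}\le\eps_k/8$. Define $F=F_u$ by the same formula as before. Its coefficients are bounded in $C^{1,1}$, because $\zeta/u\in C^2$. We still have $\bar F=G_u$ and $G_u[u]=0$, so $\bar\lambda=0$. Finally, $|F_u-F_{u_k}|\le C\eps_k|r|$. By~\eqref{char}, which also holds for Isaacs operators~\cite{A}, we get $\lambda^{\eps_k}(F)\le-(k-C)\eps_k$. This proves the theorem.
\end{proof}

\end{document}
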